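\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\gotR}{{\mathfrak R}}
\newcommand{\gotM}{{\mathfrak M}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rk}{\operatorname{Rk}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
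\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Flat homomorphisms and $*$-regular closures]{Flat homomorphisms and the $*$-regular closure of a crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{plain}

\begin{abstract}
Ara and Claramunt approximated crossed products $C_K(X)\rtimes_T\Z$, among them the group algebra of the lamplighter, by subalgebras of infinite matrix products. They showed that a periodic orbit of length $l$ produces a quotient $M_l(K(s))$ of the $*$-regular closure of the crossed product. In this paper we give a short, self-contained proof of their theorem. Our tool is a general extension principle: a flat $*$-homomorphism from a $*$-ring $B$ to a $*$-regular ring extends to the $*$-regular closure of $B$ in any $*$-regular overring. With it, the quotient is obtained without describing the elements of the closure.
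\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section-introduction}

Let $G$ be a countable group and let $K\subseteq\C$ be a field stable under complex conjugation. The algebra $\calU(G)$ of operators affiliated to the von Neumann algebra of $G$ has a smallest $*$-regular subalgebra $\calR_{KG}$ containing $KG$ (see \cite{LS} and \cite{AG}). This algebra governs the $\ell^2$-Betti numbers of $G$, and it is central to the algebraic approach to the Atiyah problem (see \cite{Jaik} and \cite{JL}). A basic test case is the lamplighter group $\Gamma=\Z_2\wr\Z$, for which Grigorchuk and \.Zuk \cite{GZ} found an $\ell^2$-Betti number that is not accounted for by the orders of the finite subgroups. Since $K\Gamma$ is the crossed product of the full shift on two symbols, Ara and Claramunt were led in \cite{AC1} and \cite{AC2} to the following setting.

Let $K$ be any field with a positive definite involution. Let $T$ be a homeomorphism of an infinite, totally disconnected, compact metrizable space $X$. Let $\mu$ be an ergodic $T$-invariant probability measure which is \emph{full}, that is, positive on non-empty open sets. We write $C_K(X)$ for the $*$-algebra of locally constant functions $X\to K$. The crossed product $\calA=C_K(X)\rtimes_T\Z$ consists of the finite sums $\sum_k f_kt^k$ with $f_k\in C_K(X)$, where $tf=(f\circ T^{-1})t$ and $t^*=t^{-1}$.

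Choose a point $y\in X$ and clopen sets $E_1\supseteq E_2\supseteq\cdots$ with intersection $\{y\}$. Choose also finite clopen partitions $\calP_n$ of $X\setminus E_n$, so that the partitions $\calP_n\cup\{E_n\}$ of $X$ become successively finer and together generate the topology. The \emph{approximating algebra} $\calA_n$ is the unital $*$-subalgebra of $\calA$ generated by $\{\chi_Zt\mid Z\in\calP_n\}$. These algebras increase with $n$, and their union is denoted by $\calA_\infty$. Our purpose is to give a new proof of the main result of \cite{AC2}.

\begin{theorem}[{\cite[Theorem 1.1]{AC2}}]\label{theorem-main}
In the above setting, the following statements hold.
\begin{enumerate}[(i),leftmargin=1cm]
\item Every $\calA_n$, $n\in\N$, is a $*$-subalgebra of a $*$-regular algebra $\gotR_n$ which is a direct product of finite matrix algebras over $K$.
\item There is a commutative diagram of injective $*$-homomorphisms
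\begin{equation*}
\xymatrix@R=1.4pc{
\calA_n \ar[r] \ar[d] & \calA_{n+1} \ar[r] \ar[d] & \cdots \ar[r] & \calA_{\infty} \ar[r] \ar[d] & \calA \ar[d] \\
\calR_n \ar[r] \ar[d] & \calR_{n+1} \ar[r] \ar[d] & \cdots \ar[r] & \calR_{\infty} \ar[r] \ar[d] & \calR_{\calA} \ar[d] \\
\gotR_n \ar[r] & \gotR_{n+1} \ar[r] & \cdots \ar[r] & \gotR_{\infty} \ar[r] & \gotR_{\rk}.
}
\end{equation*}
Here $\gotR_\infty=\bigcup_n\gotR_n$, and $\gotR_{\rk}$ is the completion of $\calA$ for the rank function associated with $\mu$. In every column, the middle term is the $*$-regular closure of the top term in the bottom term. Moreover $\calR_\infty=\bigcup_n\calR_n$.
\end{enumerate}
Suppose in addition that $y$ is periodic, of period $l$, and let $s$ be an indeterminate.
\begin{enumerate}[(i),leftmargin=1cm,start=3]
\item The algebras $\calA_\infty$ and $\calA$ have a common ideal $I$ with
$$\calA_\infty/I\cong M_l(K),\qquad \calA/I\cong M_l(K[s,s^{-1}]).$$
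\item Let $\wt I$ be the ideal of $\calR_\infty$ generated by $I$, and let $\ol I$ be the ideal of $\calR_\calA$ generated by $\wt I$. Then
$$\calR_\infty/\wt I\cong M_l(K),\qquad \calR_\calA/\ol I\cong M_l(K(s)).$$
Thus $\ol I$ is a maximal ideal. It satisfies $\ol I\cap\calR_\infty=\wt I$ and $\ol I\cap\calA=I$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{AC2}}]\label{corollary-orbits}
Distinct finite orbits of $T$ give distinct non-zero maximal ideals of $\calR_\calA$. Hence $\calR_\calA$ fails to be simple as soon as $T$ has a periodic point.
\end{corollary}

The difficulty lies in (iv). One passes from $\calA$ to $\calR_\calA$ by adjoining relative inverses over and over again, and one must show that $I$ never comes to generate the unit ideal. The only earlier proof known to us is that of \cite[Subsection 4.1]{AC2}, which follows this process stage by stage. It adjoins $K[t,t^{-1}]$ and then $K(t)$, rewrites the resulting words in order to construct local units, and carries these local units along an infinite tower of ideals and subalgebras.

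We avoid all of these steps. Restriction to the orbit of $y$ defines a homomorphism $q\colon\calA\to D=M_l(K(s))$, and we form the $*$-regular closure of its graph in $D\times\calR_\calA$. Every element $(d,r)$ of this closure satisfies
$$d\otimes1=1\otimes r\quad\text{in }D\otimes_\calA\calR_\calA.$$
Since $D$ is flat over $\calA$, the equality $r=0$ forces $d=0$. The closure is therefore again a graph, and it defines the required map $\calR_\calA\to D$. This is Theorem \ref{theorem-extension}, which yields both quotients in (iv) at once and does not depend on the ambient $*$-regular ring.

Several ingredients come from earlier work. The displayed identity rests on Lemma \ref{lemma-centralizer}, which is the bimodule form of Jaikin-Zapirain's result that a $*$-ring is epic in its $*$-regular closure \cite[Proposition 6.1]{Jaik}. It is also a version of the classical double commutant property of the Moore--Penrose inverse. The device of comparing two $*$-regular rings inside their direct product is modelled on his uniqueness theorem \cite[Theorem 6.3]{Jaik}, where the hypothesis is an equality of rank functions; what we add is the use of flatness. The constructions behind (i)--(iii) are those of \cite{AC1}, which build on Putnam's work \cite{Put}, and Lemma \ref{lemma-polynomials} is taken from \cite{AC2}. We reprove all of these results. The proofs of (i) and (ii) are shortened by working in the usual representation of $\calA$ on orbits, where the connecting maps become inclusions and no partial crossed products are needed. No result of \cite{AC1} or \cite{AC2} is assumed.

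\medskip

The plan of the paper is the following. Section \ref{section-preliminaries} states the standard facts that we use and proves Lemma \ref{lemma-centralizer}. Parts (i) and (ii) of Theorem \ref{theorem-main} are proved in Section \ref{section-approximation}. The extension theorem, parts (iii) and (iv), and Corollary \ref{corollary-orbits} are proved in Section \ref{section-closure}. In Section \ref{section-lamplighter} we return to the lamplighter group.

\section{Background and preliminaries}\label{section-preliminaries}

Rings, subrings, homomorphisms and modules are unital throughout.

\subsection{\texorpdfstring{$*$}{*}-regular rings and \texorpdfstring{$*$}{*}-regular closures}

A $*$-ring $Q$ is \emph{$*$-regular} if it is von Neumann regular and $x^*x\neq0$ for all $x\ne 0$. An involution on a field $F$ is \emph{positive definite} if a sum $\sum_i\lambda_i^*\lambda_i$ vanishes only when all the $\lambda_i$ do. In that case $M_k(F)$ is $*$-regular for the $*$-transpose. Direct products and increasing unions of $*$-regular rings are $*$-regular.

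Each element $x$ of a $*$-regular ring $Q$ has a \emph{relative inverse} $\ol x$, which is the unique solution of
$$x\ol xx=x,\qquad \ol xx\ol x=\ol x,\qquad (x\ol x)^*=x\ol x,\qquad(\ol xx)^*=\ol xx$$
(see e.g. \cite[Subsection 2.1]{JL}). These equations give at once
\begin{equation}\label{equation-identities}
\ol x=\ol x\,\ol x^{\,*}x^*=x^*\ol x^{\,*}\ol x,\qquad x^*=x^*x\ol x=\ol xxx^*.
\end{equation}
By uniqueness, a $*$-subring of $Q$ is $*$-regular exactly when it is closed under relative inverses. The smallest such subring containing a given $*$-subring $B$ is the \emph{$*$-regular closure} $\calR(B,Q)$.

Uniqueness also shows that a $*$-homomorphism $\psi\colon Q\to Q'$ of $*$-regular rings preserves relative inverses. Hence images and preimages of $*$-regular subrings are $*$-regular, and so
\begin{equation}\label{equation-functorial}
\psi(\calR(B,Q))=\calR(\psi(B),Q').
\end{equation}
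In particular, $\calR(B,Q)$ does not change when $Q$ is enlarged.

\begin{lemma}[cf. {\cite[Proposition 6.1]{Jaik}}]\label{lemma-centralizer}
Let $B$ be a $*$-subring of a $*$-regular ring $Q$, and let $m$ be an element of a $Q$-bimodule $M$. If $xm=mx$ for all $x\in B$, then $xm=mx$ for all $x\in\calR(B,Q)$.
\end{lemma}

\begin{proof}
The elements $x\in Q$ such that both $x$ and $x^*$ commute with $m$ form a $*$-subring $C\supseteq B$. Let $x\in C$. By \eqref{equation-identities} we have $\ol xm=\ol x\,\ol x^{\,*}mx^*\in Mx^*$ and $m\ol x=x^*m\ol x^{\,*}\ol x\in x^*M$. Again by \eqref{equation-identities}, right multiplication by $x\ol x$ is the identity on $Mx^*$, and left multiplication by $\ol xx$ is the identity on $x^*M$. Therefore
$$\ol xm=\ol x\,mx\,\ol x=\ol x\,xm\,\ol x=m\ol x.$$
The same applies to $x^*$, whose relative inverse is $\ol x^{\,*}$. So $C$ is closed under relative inverses.
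\end{proof}

\subsection{Rank functions}\label{subsection-rank}

A \emph{rank function} on a regular ring $Q$ is a map $\rk\colon Q\to[0,1]$ that vanishes only at $0$, is additive on orthogonal idempotents, and satisfies $\rk(1)=1$ and $\rk(ab)\le\min\{\rk(a),\rk(b)\}$. Then $\rk(a-b)$ is a metric, and the completion of $Q$ is a regular ring to which $\rk$ extends continuously as a rank function \cite[Theorem 19.6]{Goo}.

If $Q$ is $*$-regular, then so is its completion. Indeed, the identity $x^*=x^*x\ol x$ gives $\rk(x^*)\le\rk(x^*x)\le\rk(x)$, and by symmetry these are equalities. So the involution extends continuously, and the equality $\rk(x^*x)=\rk(x)$ persists in the completion.

\subsection{Flat modules}\label{subsection-flat}

A right $B$-module $D$ is \emph{flat} if $D\otimes_B-$ preserves injective maps. We need three textbook facts (see \cite{Lam}). A direct limit of projective modules is flat. The localization of a ring at a multiplicative set of central elements is flat over that ring. Finally, if $B\to B'$ is a homomorphism with $B'$ flat over $B$, then flat $B'$-modules are flat over $B$.

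\section{The dynamical approximation by block diagonal matrices}\label{section-approximation}

We keep the setting of the Introduction; the point $y$ need not be periodic. By compactness, a given neighbourhood of $y$ contains $E_n$ for large $n$, and a given clopen set is a union of members of $\calP_n\cup\{E_n\}$ for large $n$. Since $\chi_Z=(\chi_Zt)(\chi_Zt)^*$ and $\chi_{E_n}=1-\sum_{Z\in\calP_n}\chi_Z$, it follows that $C_K(X)\subseteq\calA_\infty$. We put
$$v_n:=\chi_{X\setminus E_n}t=\sum_{Z\in\calP_n}\chi_Zt\in\calA_n.$$

Let $X_0$ be the $T$-invariant set of points that visit every non-empty clopen set infinitely often, both in positive and in negative time. There are countably many such clopen sets, all of positive measure, so $\mu(X_0)=1$ by the ergodic theorem. The orbits in $X_0$ are dense, hence infinite. In particular $\mu$ has no atoms, and so $\mu(E_n)\to0$.

Let $\gotM$ be the $*$-algebra of $X_0\times X_0$ matrices over $K$ having finitely many non-zero entries in each row and each column. We represent $\calA$ in $\gotM$ by the rules $f\delta_x=f(x)\delta_x$ and $t\delta_x=\delta_{Tx}$ on the standard basis vectors. The $(x,T^{-k}x)$ entry of $\sum_kf_kt^k$ is $f_k(x)$, and $X_0$ is dense, so this $*$-representation is faithful. We regard $\calA$ as a $*$-subalgebra of $\gotM$.

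Let $\V_n$ be the family of those clopen sets
$$W=E_n\cap T^{-1}(Z_1)\cap\cdots\cap T^{-k+1}(Z_{k-1})\cap T^{-k}(E_n)\qquad(k\ge1,\ Z_i\in\calP_n)$$
that are non-empty, and write $|W|=k$. An \emph{$n$-block of type $W$} is a string $(x,Tx,\dots,T^{|W|-1}x)$ with $x\in W\cap X_0$. Every type occurs, because $X_0$ is dense. The $n$-blocks are exactly the pieces obtained by cutting the orbits in $X_0$ just before each visit to $E_n$. Hence they partition $X_0$, and
\begin{equation}\label{equation-partition}
X_0=\bigsqcup_{W\in\V_n}\ \bigsqcup_{0\le i<|W|}T^i(W\cap X_0).
\end{equation}

Define $\gotR_n$ to be the set of matrices $a\in\gotM$ which are block diagonal with respect to the $n$-blocks, and which have the same component $a_W$ on all the blocks of a given type $W$. Then
$$\gotR_n\cong\prod_{W\in\V_n}M_{|W|}(K),$$
and this algebra is $*$-regular.

\begin{proposition}\label{proposition-inclusions}
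We have $\calA_n\subseteq\gotR_n\subseteq\gotR_{n+1}$. The formula
$$\rk(a)=\sum_{W\in\V_n}\mu(W)\Rk(a_W)\qquad(a\in\gotR_n),$$
where $\Rk$ is the ordinary matrix rank, defines a rank function on $\gotR_\infty=\bigcup_n\gotR_n$. It satisfies $\rk(\chi_U)=\mu(U)$ for every clopen set $U$.
\end{proposition}

\begin{proof}
For $Z\in\calP_n$, the only possibly non-zero entry in row $x$ of $\chi_Zt$ is $\chi_Z(x)$, in column $T^{-1}x$. It vanishes if $x$ is the first point of its $n$-block. Otherwise it is determined by the type of the block and the position of $x$ in it. Thus $\calA_n\subseteq\gotR_n$.

Since $E_{n+1}\subseteq E_n$, an $(n+1)$-block is a concatenation of $n$-blocks. Since the partitions become finer, its type $W'$ determines the sequence of their types. Thus $\gotR_n\subseteq\gotR_{n+1}$. If $c(W,W')$ is the number of occurrences of $W$ in this sequence, then for $a\in\gotR_n$ we have
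$$\Rk(a_{W'})=\sum_{W\in\V_n}c(W,W')\Rk(a_W),\qquad\mu(W)=\sum_{W'\in\V_{n+1}}c(W,W')\mu(W'),$$
the second equality coming from \eqref{equation-partition} at level $n+1$. So $\rk(a)$ does not depend on $n$.

Given $U$, choose $n$ with $\chi_U\in\gotR_n$. Each set in \eqref{equation-partition} is then contained in $U$ or disjoint from it, and $\rk(\chi_U)$ is the total measure of those contained in $U$. Hence $\rk(\chi_U)=\mu(U)$, and in particular $\rk(1)=1$. The other axioms are inherited from $\Rk$, because every $\mu(W)$ is positive.
\end{proof}

Let $\gotR_{\rk}$ be the completion of $\gotR_\infty$. It is $*$-regular by Subsection \ref{subsection-rank}.

\begin{proposition}\label{proposition-completion}
The inclusion $\calA_\infty\subseteq\gotR_\infty$ extends to an injective $*$-homomorphism $\pi\colon\calA\to\gotR_{\rk}$ with dense image, such that $\pi(t)=\lim_nv_n$.
\end{proposition}

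\begin{proof}
For $m\ge n$ and $f\in C_K(X)$, the following identities hold in $\calA_\infty$:
$$v_m-v_n=\chi_{E_n}v_m,\quad v_nv_n^*=1-\chi_{E_n},\quad v_n^*v_n=1-\chi_{T^{-1}(E_n)},\quad v_nf=(f\circ T^{-1})v_n.$$
As $\mu(E_n)\to0$, the $v_n$ converge to a unitary $v\in\gotR_{\rk}$ with $vf=(f\circ T^{-1})v$. So $\pi(\sum_kf_kt^k)=\sum_kf_kv^k$ defines a $*$-homomorphism. It is the identity on $\calA_\infty$, because $\chi_Zv_m=\chi_Zt$ for $Z\in\calP_n$ and $m\ge n$.

Suppose that $\ker\pi\ne0$. Multiplying by a power of $t$, we find $a=\sum_kf_kt^k\in\ker\pi$ and $x\in X_0$ with $f_0(x)\ne0$. Since $x$ is not periodic, it has a clopen neighbourhood $U$ which is disjoint from $T^k(U)$ whenever $k\ne0$ and $f_k\neq0$. Then $\chi_Ua\chi_U=f_0\chi_U$ is a non-zero element of $\calA_\infty\cap\ker\pi$, which is absurd.

Finally, the matrix units of the factor of $\gotR_n$ indexed by $W$ are the elements $v_n^i\chi_W(v_n^*)^j$, $0\le i,j<|W|$, and these lie in $\calA_\infty$. The direct sum of the factors is dense in $\gotR_n$, because the series $\sum_W|W|\mu(W)$ converges. So $\calA_\infty$ is already dense in $\gotR_{\rk}$.
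\end{proof}

From now on we identify $\calA$ with $\pi(\calA)$. The restriction of $\rk$ to $\calA$ is the rank function associated with $\mu$ in \cite{AC1} and \cite{AC2}, and by density $\gotR_{\rk}$ is the corresponding completion of $\calA$.

\begin{proof}[Proof of Theorem \ref{theorem-main}, parts (i) and (ii)]
Part (i) is contained in Proposition \ref{proposition-inclusions}. By the two propositions, the top and bottom rows of the diagram consist of inclusions between $*$-subalgebras of $\gotR_{\rk}$. By \eqref{equation-functorial}, all the closures in the middle row may be computed in $\gotR_{\rk}$, so they are nested as well. All the arrows are thus inclusions, and the diagram commutes. The subring $\bigcup_n\calR_n$ of $\calR_\infty$ is $*$-regular and contains $\calA_\infty$, so it equals $\calR_\infty$.
\end{proof}

The next lemma will serve only to identify a kernel.

\begin{lemma}[{\cite[Lemma 4.4]{AC2}}]\label{lemma-polynomials}
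If $p$ is a non-zero polynomial over $K$, then $p(t)$ is invertible in $\calR_\calA$.
\end{lemma}

\begin{proof}
Since $t$ is invertible, we may assume that $p(0)\ne0$. The components of $v_n$ are strictly lower triangular, so $a_n=p(v_n)$ is invertible in $\gotR_n$. We have $a_n\to p(t)$ and $a_n^{-1}-a_m^{-1}=a_n^{-1}(a_m-a_n)a_m^{-1}$. So the $a_n^{-1}$ converge in $\gotR_{\rk}$ to an inverse of $p(t)$. This is also the relative inverse of $p(t)$, so it lies in $\calR_\calA$.
\end{proof}

\section{The \texorpdfstring{$*$}{*}-regular closure and its quotients}\label{section-closure}

\subsection{Extending flat homomorphisms}

The following purely algebraic result is the main step of our proof.

\begin{theorem}\label{theorem-extension}
Let $B$ be a $*$-subring of a $*$-regular ring $Q$, and put $R=\calR(B,Q)$. Let $q\colon B\to D$ be a $*$-homomorphism to a $*$-regular ring, and assume that it makes $D$ a flat right $B$-module. Then $q$ extends to a $*$-homomorphism $\varphi\colon R\to D$ with
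$$\varphi(R)=\calR(q(B),D),\qquad\ker\varphi=\{r\in R\mid 1\otimes r=0\text{ in }D\otimes_BR\}.$$
\end{theorem}

\begin{proof}
Let $S$ be the $*$-regular closure of $\{(q(b),b)\mid b\in B\}$ in $D\times R$. By \eqref{equation-functorial}, the two coordinate projections map $S$ onto $\calR(q(B),D)$ and onto $R$, respectively.

Make $D\otimes_BR$ into a $(D\times R)$-bimodule, letting the first coordinate act on the left and the second coordinate on the right. The element $1\otimes1$ commutes with every $(q(b),b)$, since $q(b)\otimes1=1\otimes b$. Lemma \ref{lemma-centralizer} gives
\begin{equation}\label{equation-graph}
d\otimes1=1\otimes r\qquad\text{for all }(d,r)\in S.
\end{equation}
By flatness, the inclusion $B\subseteq R$ induces an injective map $D=D\otimes_BB\to D\otimes_BR$, namely $d\mapsto d\otimes1$. So for $(d,r)\in S$ we have $d=0$ if and only if $1\otimes r=0$. In particular $r=0$ implies $d=0$, and the projection $S\to R$ is an isomorphism. Its inverse, followed by the projection to $D$, is the desired map $\varphi$.
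\end{proof}

\subsection{The quotients associated with a periodic point}

Assume now that $y$ has period $l$. Let $\calO=\{y,Ty,\dots,T^{l-1}y\}$ be its orbit, and set
$$I:=\Big\{\sum_kf_kt^k\in\calA\ \Big|\ \text{every }f_k\text{ vanishes on }\calO\Big\}.$$
Extend the involution of $K$ to $K(s)$ by $s^*=s^{-1}$, and let $e_{ij}$, $0\le i,j<l$, be the standard matrix units. The matrix $u=se_{0,l-1}+\sum_{i=1}^{l-1}e_{i,i-1}$ is unitary, satisfies $u^l=s\cdot1$, and conjugates $e_{ii}$ to $e_{i+1,i+1}$, with indices read modulo $l$. So there is a $*$-homomorphism
$$q\colon\calA\to M_l(K[s,s^{-1}]),\qquad q(f)=\sum_{i=0}^{l-1}f(T^iy)e_{ii},\qquad q(t)=u.$$
Part (iii) of Theorem \ref{theorem-main} follows from the next proposition.

\begin{proposition}\label{proposition-periodic}
The map $q$ is surjective with kernel $I$. Moreover $I\subseteq\calA_\infty$ and $q(\calA_\infty)=M_l(K)$.
\end{proposition}

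\begin{proof}
We have $e_{ii}u^k=s^me_{ij}$, where $m\in\Z$ and $0\le j<l$ are determined by $k=i-j+lm$. So the elements $e_{ii}u^k$, for $0\le i<l$ and $k\in\Z$, form a $K$-basis of $M_l(K[s,s^{-1}])$. The first assertion follows, since $q(\sum_kf_kt^k)=\sum_{i,k}f_k(T^iy)\,e_{ii}u^k$.

Let $f\in C_K(X)$ vanish on $\calO$, and let $k\ge0$. For large $n$ the function $f$ vanishes on $T^i(E_n)$ for all $0\le i<k$, and then $ft^k=fv_n^k\in\calA_\infty$. Taking adjoints covers the negative powers of $t$. Hence $I\subseteq\calA_\infty$.

The variable $s$ occurs only in row $0$ of $u$, and $\chi_Z(y)=0$ for $Z\in\calP_n$. So $q(\chi_Zt)\in M_l(K)$, and $q(\calA_\infty)\subseteq M_l(K)$. Conversely, $q(\calA_\infty)$ contains the diagonal matrices, which form $q(C_K(X))$. It also contains $\sum_{i=1}^{l-1}e_{i,i-1}$, which equals $q(v_n)$ once $E_n\cap\calO=\{y\}$. These matrices generate $M_l(K)$ as a $*$-algebra.
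\end{proof}

\begin{lemma}\label{lemma-flat}
Let $(B,D)$ be either $(\calA_\infty,M_l(K))$ or $(\calA,M_l(K(s)))$. Then $D$ is $*$-regular, it equals $\calR(q(B),D)$, and $q$ makes it a flat right $B$-module.
\end{lemma}

\begin{proof}
The involution of $K(s)$ is positive definite. Indeed, in a relation $\sum_ig_i^*g_i=0$ we may clear denominators, and the constant term is then the sum of $\lambda^*\lambda$ over all the coefficients $\lambda$ of the polynomials $g_i$. So $D$ is $*$-regular in both cases.

By Proposition \ref{proposition-periodic}, the ring $D$ is either $q(B)\cong B/I$ itself, or its central localization at the non-zero polynomials in $s$. This gives $D=\calR(q(B),D)$. By Subsection \ref{subsection-flat}, it also reduces the last assertion to the flatness of $B/I$.

If $a\in I$, then $a=\chi_Ua$, where $U$ is the union of the supports of the coefficients of $a$. So $I$ is the directed union of the right ideals $\chi_UB$, where $U$ runs over the clopen sets disjoint from $\calO$. Hence $B/I$ is the direct limit of the projective modules $B/\chi_UB\cong(1-\chi_U)B$, and it is flat.
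\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}, part (iv)]
By Lemma \ref{lemma-flat} and Theorem \ref{theorem-extension}, the maps $q|_{\calA_\infty}$ and $q$ extend to surjective $*$-homomorphisms
$$\varphi_\infty\colon\calR_\infty\to M_l(K),\qquad\varphi\colon\calR_\calA\to M_l(K(s)).$$
Both kernels contain $I$, so $\wt I\subseteq\ker\varphi_\infty$ and $\ol I\subseteq\ker\varphi$. The reverse inclusions come from the formula for the kernel in Theorem \ref{theorem-extension}, as follows.

In the first case, $M_l(K)\otimes_{\calA_\infty}\calR_\infty=\calR_\infty/I\calR_\infty$. Hence $\ker\varphi_\infty=I\calR_\infty\subseteq\wt I$.

In the second case, $M_l(K(s))\otimes_\calA\calR_\calA$ is the localization of the left $\calA/I$-module $\calR_\calA/I\calR_\calA$ at the non-zero polynomials in $s=q(t^l)$. So if $r\in\ker\varphi$, then $p(t^l)r\in I\calR_\calA$ for some non-zero polynomial $p$. By Lemma \ref{lemma-polynomials} we get $r\in\ol I$.

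Finally, $\ol I\cap\calA=\ker q=I$. The proper ideal $\ol I\cap\calR_\infty$ of $\calR_\infty$ contains the maximal ideal $\wt I$, so the two coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary-orbits}]
In this subsection, the hypothesis $\bigcap_nE_n=\{y\}$ was used only for the statements about $\calA_\infty$ and $\calR_\infty$. The arguments about $\calA$ and $\calR_\calA$ apply to an arbitrary finite orbit $\calO$. They give a maximal ideal of $\calR_\calA$ whose intersection with $C_K(X)$ consists of the functions vanishing on $\calO$. This intersection determines $\calO$, and it is non-zero because $X$ is infinite.
\end{proof}

\begin{remark}
The ideal $\ol I_\infty$ constructed in \cite[Theorem 4.11]{AC2} is proper and contains $I$. It therefore coincides with $\ol I$.
\end{remark}

\section{The case of the lamplighter group algebra}\label{section-lamplighter}

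Let $K\subseteq\C$ be stable under conjugation. Let $T$ be the shift on $X=\{0,1\}^\Z$, and let $\mu$ be the $(\frac12,\frac12)$ product measure. Sending the generator of the $i^{\text{th}}$ copy of $\Z_2$ to the function $x\mapsto(-1)^{x_i}$ identifies $K\Gamma$ with $\calA$ as a $*$-algebra. In \cite[Section 5]{AC2}, information about $\calR_\calA$ is transferred to $\calR_{K\Gamma}=\calR(K\Gamma,\calU(\Gamma))$ by comparing rank functions. For the quotients studied here that comparison can be omitted, because the ring $Q$ in Theorem \ref{theorem-extension} is arbitrary.

\begin{corollary}
For every $l\ge1$ there is a surjective $*$-homomorphism $\calR_{K\Gamma}\to M_l(K(s))$. The same holds for the $*$-regular closure of $K\Gamma$ in any $*$-regular ring containing it as a $*$-subring.
\end{corollary}

\begin{proof}
The shift has a point of period $l$. Apply Lemma \ref{lemma-flat} and Theorem \ref{theorem-extension} with $B=K\Gamma$.
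\end{proof}

\end{document}
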